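\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\begin{document}
\title{A positivity theorem for the product\\ of two Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley conjectured that $\langle J_\mu J_\nu,J_\lambda\rangle$ is a polynomial in $\alpha$ with nonnegative integer coefficients. We prove this for an arbitrary partition $\nu$, whenever the rows of $\lambda/\mu$ are far enough apart in terms of $|\nu|$. For each $\nu$ this covers almost all pairs $(\lambda,\mu)$. The method gives a similar result for shifted Jack polynomials. The general conjecture remains open.
\end{abstract}

\section{Notations}

This article is devoted to a conjecture of Stanley~\cite{St} on the product of two Jack polynomials. The identity of Lascoux and Lassalle~\cite{LL} arose from the explicit expansion of shifted Jack polynomials indexed by a row or a column. These are also the shapes for which the product is explicit, by the Pieri formulas. For an arbitrary shape one expects positivity in both problems, and this is what we establish in a generic range.

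We write $|\lambda|$, $l(\lambda)$ and $\lambda'$ for the weight, the length and the conjugate of a partition $\lambda$, and $\le$ for the dominance order. If $\gamma$ is a finite sequence of nonnegative integers, $\gamma^+$ is its decreasing rearrangement. Throughout, $\alpha$ is an indeterminate and $\theta=1/\alpha$. A box $s$ of $\lambda$ has a lower and an upper hook,
\[h_\lambda(s)=\alpha\arm(s)+\leg(s)+1,\qquad h^\lambda(s)=\alpha(\arm(s)+1)+\leg(s).\]
We put $(z)_n=z(z+1)\cdots(z+n-1)$ and $t_+=\max(t,0)$.

A \emph{transfer} replaces two parts $p>q$ of a partition (the value $q=0$ is allowed) by two parts $p',q'$ with the same sum and $p>p'\ge q'>q$. Let $d(\sigma,\tau)$ be the least number of transfers leading from $\sigma$ to $\tau$. This number satisfies the triangle inequality. It is finite if and only if $\sigma\ge\tau$, and in that case (\cite{HLP}, \S 2.19)
\begin{equation}\label{hlp}
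d(\sigma,\tau)\le l(\tau)-1 .
\end{equation}

Let $G\ge1$. A skew diagram is \emph{$G$-separated} if any two of its boxes lying in different rows have column indices which differ by at least $G$. Such a diagram is a horizontal strip.

Finally $J_\lambda$ is the integral Jack symmetric function, and the scalar product is given by $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\alpha^{l(\lambda)}$, as in~\cite{Ma}.

\section{Our result}

Stanley's conjecture (\cite{St}, Conjecture 8.3) asserts that $\langle J_\mu J_\nu,J_\lambda\rangle\in\mathbf N[\alpha]$ for all $\lambda,\mu,\nu$. Membership in $\mathbf Z[\alpha]$ follows from the work of Knop and Sahi~\cite{KS}, so the problem is the sign of the coefficients.

\begin{theo}
For every $k\ge1$ there is an integer $G(k)$ with the following property. Let $\lambda/\mu$ be a $G(k)$-separated diagram with $k$ boxes, and $\gamma$ the sequence of its row lengths. Then for every partition $\nu$ of $k$ we have
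\[\langle J_\mu J_\nu,J_\lambda\rangle\in\mathbf N[\alpha].\]
This polynomial is nonzero if and only if $\nu\ge\gamma^+$.
\end{theo}

There is no condition on $\nu$, on the size of $\mu$, or on the rows of $\mu$ which $\lambda/\mu$ does not meet. The classical Littlewood--Richardson coefficient of such a triple is the Kostka number of shape $\nu$ and content $\gamma$, so every Kostka number occurs. Conjugating the three partitions reverses the coefficients of the scalar product. Hence positivity also holds when $\lambda'/\mu'$ is $G(k)$-separated.

We shall obtain Theorem 1 from a statement about finitely many polynomials.

\begin{theo}
Let $\gamma=(\gamma_1,\ldots,\gamma_r)$ be positive integers with sum $k$, and $\nu$ a partition of $k$. There is a polynomial $N_{\nu\gamma}\in\mathbf Q[y_1,\ldots,y_{r-1},\theta]$ with the following properties.

{\rm (i)} Let $\lambda/\mu$ be a horizontal strip whose nonempty rows $i_1<\cdots<i_r$ have lengths $\gamma_1,\ldots,\gamma_r$. Then
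\[\langle J_\mu J_\nu,J_\lambda\rangle=H_{\lambda/\mu}\,N_{\nu\gamma}(y,\theta)\quad\text{at}\quad y_a=\mu_{i_a}-\mu_{i_{a+1}}+\theta(i_{a+1}-i_a-1).\]
Here $H_{\lambda/\mu}$ does not depend on $\nu$. It is the product of a positive constant, a power of $\alpha$, and some hooks of $\lambda$ and $\mu$.

{\rm (ii)} For all sufficiently large $G$, the polynomial $N_{\nu\gamma}(y_1+G,\ldots,y_{r-1}+G,\theta)$ has nonnegative coefficients. It is nonzero if and only if $\nu\ge\gamma^+$.
\end{theo}

Indeed, choose $G$ suitable for all pairs $(\nu,\gamma)$ of weight $k$, and put $G(k)=G+1$. For a $G(k)$-separated diagram each $y_a-G$ is a nonzero element of $\mathbf N[\theta]$. The scalar product is then a Laurent polynomial in $\alpha$ with nonnegative coefficients, and it lies in $\mathbf Z[\alpha]$. This gives Theorem 1.

Stanley proved his conjecture when $\nu$ is a row or a column. Later cases are due to Cai and Jing~\cite{CJ} (rectangles and near rectangles), Naqvi~\cite{Na} (three rows), and Alexandersson and Mickler~\cite{AM} (rectangular unions). They are product formulas, for triples whose classical coefficient is $1$. Mickler~\cite{Mi} has recently analysed the triple $(21,21,321)$, where this coefficient is $2$. Yip's rule~\cite{Y} applies to all triples but has signs. We know of no earlier result giving coefficientwise positivity for an arbitrary $\nu$ with arbitrarily large multiplicities.

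It is well known that, for fixed $\alpha$ and rows moving apart, the structure constants tend to the monomial coefficients of $J_\nu$, suitably normalized. These are positive by~\cite{KS}. This limit only accounts for the powers $\theta^j$ with $j\le k$ in $N_{\nu\gamma}$. The other powers are governed by a second limit, in which $\theta$ is as large as the gaps. The proof consists in showing that these two limits control every monomial.

We do not prove the whole conjecture. The integer $G(k)$ can be computed from the polynomials $N_{\nu\gamma}$, but we have no good bound for it.

\section{Symmetric functions}

We gather the facts about Jack polynomials which will be used. Our reference is~\cite{Ma}, Chapter VI. Let $\mathbf{Sym}$ be the algebra of symmetric functions of an alphabet $X$, with its bases $m_\kappa$ and $e_\kappa$. Define $g_n$ by $\sum g_nz^n=\prod_i(1-zX_i)^{-\theta}$. For a partition $\nu$ of $k$ we write
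\[P_\nu=\sum_{\kappa\le\nu}u_{\nu\kappa}(\theta)\,m_\kappa,\qquad u_{\nu\nu}=1,\]
for the monic Jack polynomial, and we put
\[\tilde J_\nu=\theta^kJ_\nu=c_\nu(\theta)P_\nu,\qquad c_\nu(\theta)=\prod_{s\in\nu}\bigl(\arm(s)+\theta(\leg(s)+1)\bigr).\]
In particular $\tilde J_{(k)}=k!\,g_k$.

By the formula of Knop and Sahi~\cite{KS}, each monomial coefficient of $J_\nu$ is a sum of products of at most $k$ factors $p\alpha+q$, with $p,q\ge1$. We use this in the following form.

\medskip
\noindent(K)\quad \emph{The coefficient $K_{\nu\kappa}(\theta)=c_\nu u_{\nu\kappa}$ is a polynomial of degree at most $k$. If it is nonzero, with valuation $v$, its coefficients of $\theta^v,\theta^{v+1},\ldots,\theta^k$ are all positive.}
\medskip

\begin{lem}
{\rm (a)} For $\kappa\le\nu$, the function $u_{\nu\kappa}$ vanishes at $\theta=0$ to order exactly $d(\nu,\kappa)$.

{\rm (b)} We have $\tilde J_\nu=\sum_{\rho\ge\nu'}w_\rho(\theta)e_\rho$, where $w_{\nu'}=c_\nu$ and $w_\rho$ is a polynomial of degree at most $k-d(\rho,\nu')$.
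\end{lem}

\begin{proof}
(a) In $n\ge k$ variables, $P_\nu$ is an eigenfunction of
\[\square=\frac12\sum_i(X_i\partial_i)^2+\frac\theta2\sum_{i<j}\frac{X_i+X_j}{X_i-X_j}(X_i\partial_i-X_j\partial_j).\]
One has $\square m_\sigma=\epsilon_\sigma m_\sigma+\theta\sum_\tau b_{\sigma\tau}m_\tau$. Here $\tau$ runs over the partitions obtained from $\sigma$ by one transfer, the $b_{\sigma\tau}$ are positive integers, and $\epsilon_\sigma$ equals $\frac12\sum\sigma_i^2$ at $\theta=0$. Hence for $\kappa<\nu$,
\[(\epsilon_\nu-\epsilon_\kappa)\,u_{\nu\kappa}=\theta\sum_\sigma u_{\nu\sigma}b_{\sigma\kappa},\]
and $\epsilon_\nu-\epsilon_\kappa$ is positive at $\theta=0$. By iteration, $u_{\nu\kappa}$ is a sum over the chains of transfers from $\nu$ to $\kappa$. A chain of length $d$ contributes $\theta^d$ times a function which is positive at $0$.

(b) The bases $g_\rho$ and $m_\rho$ are dual. Applying the duality of Jack polynomials (\cite{Ma}, VI.10) we get
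\[e_\rho=\sum_{\sigma\ge\rho}u_{\sigma\rho}(1/\theta)\,P_{\sigma'}.\]
This system is unitriangular. By (a), its entries are $O(\theta^{-d(\sigma,\rho)})$ as $\theta\to\infty$. By the triangle inequality the entries of its inverse satisfy the same bounds. Now multiply by $c_\nu$, which has degree $k$. The $w_\rho$ are polynomials by (K).
\end{proof}

We need two Pieri formulas. In $n$ variables put $\hat P_\mu=P_\mu/P_\mu(1,\ldots,1)$ and $\xi_i=\mu_i-\theta i$. Let $1_I$ be the indicator vector of $I\subset\{1,\ldots,n\}$. Then (\cite{Ma}, VI.6, in the Jack limit)
\begin{equation}\label{pierie}
e_m\hat P_\mu=\sum_{|I|=m}\ \prod_{i\in I,\,j\notin I}\frac{\xi_i-\xi_j+\theta}{\xi_i-\xi_j}\ \hat P_{\mu+1_I},
\end{equation}
the sum being over those $I$ for which $\mu+1_I$ is a partition.

Next let $\lambda/\mu$ be a horizontal strip with $k$ boxes, and $\mathcal C$ the union of the columns which meet it. Then (\cite{St}, Theorem 6.1)
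\begin{equation}\label{pierig}
\langle J_\mu J_{(k)},J_\lambda\rangle=k!\,\alpha^k\prod_{s\in\mu\cap\mathcal C}h^\mu(s)\prod_{s\in\lambda\cap\mathcal C}h_\lambda(s)\prod_{s\in\mu\setminus\mathcal C}h_\mu(s)\prod_{s\in\lambda\setminus\mathcal C}h^\lambda(s).
\end{equation}

\section{An alphabet of difference operators}

From now on we fix positive integers $\gamma=(\gamma_1,\ldots,\gamma_r)$ with sum $k$. We take indeterminates $x_1,\ldots,x_r$ and write
\[x_{ab}=x_a-x_b,\qquad \gamma_{ab}=\min(\gamma_a,\gamma_b).\]

\subsection{Action of $\mathbf{Sym}$}

For $\delta\in\mathbf N^r$ let $T^\delta$ be the translation $x\mapsto x+\delta$. The operators
\[D_m=\sum_{|I|=m}\ \prod_{a\in I,\,b\notin I}\frac{x_{ab}+\theta}{x_{ab}}\ T^{1_I}\]
commute~\cite{Ru}. They preserve symmetric polynomials in $x$, because an antisymmetric polynomial is divisible by the Vandermonde determinant. We regard them as the elementary symmetric functions of a formal alphabet $D$. Thus $f[D]$ is defined for every $f\in\mathbf{Sym}$, by $e_m[D]=D_m$.

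For $f$ homogeneous of degree $k$, let $C_f(x)$ be the coefficient of $T^\gamma$ in $f[D]$. Noumi and Sano~\cite{NS} have computed $g_k[D]$. In the rational case their result reads
\begin{equation}\label{ns}
C_{g_k}=\prod_{a<b}\frac{x_{ab}+\gamma_a-\gamma_b}{x_{ab}}\ \prod_{a,b}\frac{(x_{ab}+\theta)_{\gamma_a}}{(x_{ab}+1)_{\gamma_a}}.
\end{equation}

By a \emph{matrix} we always mean a matrix with entries $0$ or $1$ and row sums $\gamma_1,\ldots,\gamma_r$. On expanding $D_{\rho_1}D_{\rho_2}\cdots$, we see that $C_{e_\rho}$ is a sum over the matrices $M$ with column sums $\rho$. The term of $M$ is a product over the pairs $a<b$, which we now describe.

Read the columns of $M$ from left to right. The number of ones seen in row $a$, minus the number seen in row $b$, walks from $0$ to $\gamma_a-\gamma_b$. A step from $s$ to $s+1$ and a step from $s+1$ to $s$ contribute respectively
\[\frac{x_{ab}+s+\theta}{x_{ab}+s}\qquad\text{and}\qquad\frac{x_{ab}+s+1-\theta}{x_{ab}+s+1}.\]
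The product of these two fractions is $\zeta(x_{ab}+s)$, where
\[\zeta(w)=\frac{(w+\theta)(w+1-\theta)}{w(w+1)}=1+\frac{\theta(1-\theta)}{w(w+1)}.\]

Let $B$ be the product, over $a<b$, of the contributions of the monotone walk from $0$ to $\gamma_a-\gamma_b$. Put $R_f=C_f/B$. Every walk contains the steps of the monotone one, and its other steps come in opposite pairs. Therefore
\begin{equation}\label{mat}
R_{e_\rho}=\sum_M\ \prod_{a<b}\Phi_{ab}(M).
\end{equation}
Here $\Phi_{ab}(M)$ depends only on rows $a$ and $b$. It is a product of $n_{ab}(M)$ factors $\zeta(x_{ab}+s)$ with $s\in\mathbf Z$, where
\[n_{ab}(M)=\gamma_{ab}-\mathrm{card}\{\text{columns of $M$ with a $1$ in both rows $a$ and $b$}\}.\]

\subsection{Denominators}

The terms of (\ref{mat}) have multiple poles, but their sum does not. The argument below is in the spirit of~\cite{GKV}. Put
\[\Pi=\prod_{a<b}\ \prod_{t=1}^{\gamma_{ab}}(x_{ab}+\gamma_a+1-t)(x_{ab}-\gamma_b-1+t),\qquad N_f=\Pi R_f.\]

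\begin{lem}
If $f$ has coefficients in $\mathbf Q[\theta]$, then $N_f\in\mathbf Q[x,\theta]$.
\end{lem}

\begin{proof}
Let $w$ be an indeterminate and $L(z)=\prod_a(w-z_a)$. Let $\delta$ run over the elements of $\mathbf N^r$ with sum $k$, other than $\gamma$. Apply $f[D]$ to the symmetric polynomial $z\mapsto\prod_\delta(L(z)-L(x'+\delta))$, where $x'$ is a parameter. Then put $z=x'=x$. We find that
\[C_f(x)\prod_\delta\bigl(L(x+\gamma)-L(x+\delta)\bigr)\]
is a polynomial. By Gauss's lemma, the denominator of $C_f$ divides the product of the contents of these factors, viewed as polynomials in $w$.

The factor attached to $\delta$ vanishes identically in $w$ only when $x+\delta$ is a permutation of $x+\gamma$. If $\delta$ and $\gamma$ differ in three places or more, this condition has codimension at least $2$, and the content is a constant. If they differ in two places $a<b$, a direct computation gives the content $x_{ab}+\delta_a-\gamma_b$. Hence the denominator of $C_f$ divides
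\[\prod_{a<b}\ \prod_{\substack{-\gamma_b\le s\le\gamma_a\\ s\ne\gamma_a-\gamma_b}}(x_{ab}+s),\]
which is $\Pi$ times the denominator of $B$.

It follows that the denominator of $N_f$ divides the numerator of $B$, all of whose irreducible factors involve $\theta$. But by (\ref{mat}) the denominator of $N_f$ is free of $\theta$. So it is a constant.
\end{proof}

For instance (\ref{ns}) gives
\begin{equation}\label{ng}
N_{g_k}=\prod_a\frac{(\theta)_{\gamma_a}}{\gamma_a!}\ \prod_{a<b}\ \prod_{t=1}^{\gamma_{ab}}(x_{ab}+\gamma_a-t+\theta)(x_{ab}-\gamma_b+t-\theta).
\end{equation}

Since $N_f$ depends only on the differences of the $x_a$, it is a polynomial in $\theta$ and the variables
\[y_a=x_a-x_{a+1}-\theta,\qquad 1\le a<r.\]
Note that $x_{ab}=y_a+\cdots+y_{b-1}+(b-a)\theta$. We define $N_{\nu\gamma}=N_{\tilde J_\nu}$.

\subsection{Structure constants}

\begin{lem}
The polynomial $N_{\nu\gamma}$ satisfies part {\rm (i)} of Theorem 2.
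\end{lem}

\begin{proof}
Take $n\ge l(\lambda)$ variables and put $x_a=\mu_{i_a}-\theta i_a$. This gives the stated values of the $y_a$. Compute the coefficient of $\hat P_\lambda$ in $e_\rho\hat P_\mu$ by iterating (\ref{pierie}). Since $\lambda/\mu$ is a horizontal strip, every integer vector between $\mu$ and $\lambda$ is a partition. So every matrix with column sums $\rho$ contributes.

The factors involving two of the rows $i_1,\ldots,i_r$ are those of $C_{e_\rho}$. The other factors have product
\[\prod_a\ \prod_{s=0}^{\gamma_a-1}\ \prod_{j\notin\{i_1,\ldots,i_r\}}\frac{x_a+s-\xi_j+\theta}{x_a+s-\xi_j},\]
which depends neither on the matrix nor on $\rho$. By linearity there is $H\in\mathbf Q(\alpha)$ such that
\[\langle J_\mu f,J_\lambda\rangle=H\,N_f\]
for all $f$ of degree $k$.

To find $H$ we take $f=g_k$ and compare (\ref{pierig}) with (\ref{ng}). For $a<b$ and $1\le t\le\gamma_{ab}$ we have
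\begin{align*}
\alpha(x_{ab}+\gamma_a-t+\theta)&=h_\lambda(i_a,\mu_{i_b}+t),\\
\alpha(x_{ab}-\gamma_b+t-\theta)&=h^\mu(i_a,\lambda_{i_b}+1-t).
\end{align*}
Moreover $\alpha^{\gamma_a}(\theta)_{\gamma_a}$ is the product of the hooks $h_\lambda(s)$ over the boxes of $\lambda/\mu$ in row $i_a$. All these hooks are attached to boxes of $\mathcal C$, and they are distinct factors of (\ref{pierig}). Up to a positive constant and a power of $\alpha$, $H$ is therefore the product of the remaining hooks. We take $H_{\lambda/\mu}=\alpha^kH$.
\end{proof}

\section{Proof of Theorem 2}

\subsection{Preliminaries}

\begin{lem}
Let $F(y,\theta)$ be a real polynomial. Suppose that for every monomial $y^u\theta^j$ of $F$ there is $u'\ge u$, coordinatewise, such that $y^{u'}\theta^j$ has a positive coefficient in $F$. Then $F(y_1+G,y_2+G,\ldots,\theta)$ has nonnegative coefficients for all large $G$.
\end{lem}

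\begin{proof}
Let $F_{uj}$ denote the coefficients of $F$. After the shift, the coefficient of $y^v\theta^j$ is
\[\sum_{u\ge v}F_{uj}\,G^{|u|-|v|}\prod_a\binom{u_a}{v_a}.\]
Among the $u\ge v$ with $F_{uj}\ne0$, consider those of largest sum $|u|$. For them the hypothesis forces $u'=u$, so that $F_{uj}>0$. Hence this polynomial in $G$ is zero or has a positive leading coefficient.
\end{proof}

For a matrix $M$ we put $n_a(M)=n_{a,a+1}(M)$. These numbers do not change when columns are permuted, or when zero columns are added or removed.

\begin{lem}
Let $M$ be a matrix with column sums $\rho$, and let $\tau\le\rho$. There is a matrix $M'$ with column sums $\tau$ such that
\[\sum_a\bigl(n_a(M')-n_a(M)\bigr)_+\le d(\rho,\tau).\]
\end{lem}

\begin{proof}
It is enough to treat one transfer, which replaces $(p,q)$ by $(p',q')$. Take two columns with sums $p$ and $q$, and exchange their entries in the first $c$ rows. The row sums are preserved. As $c$ goes from $0$ to $r$, the sum of the first column goes from $p$ to $q$ by steps of size at most $1$. So it equals $p'$ for some $c$ with $0<c<r$.

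For $a\ne c$, the number of columns with a $1$ in both rows $a$ and $a+1$ is unchanged. For $a=c$, the contribution of our two columns to this number drops by at most $1$, since it cannot change if it was $2$.
\end{proof}

\subsection{Method}

We write $N=N_{\nu\gamma}$ and show that $N$ satisfies the hypothesis of Lemma 4. The monomials $y^u\theta^j$ with $j<k$ will be dominated by the part of $N$ of highest degree in $y$. Those with $j\ge k$ will be dominated by the part of highest total degree in $(y,\theta)$.

Consider the product of linear forms
\[\Pi_0=\prod_{a<b}(y_a+\cdots+y_{b-1})^{2\gamma_{ab}},\]
and let $\Delta$ be its degree. We call $u\in\mathbf N^{r-1}$ \emph{admissible} if $y^u$ divides a monomial of $\Pi_0$. This means that $y^u$ is obtained by selecting $|u|$ of the $\Delta$ factors, and one variable in each of them.

\begin{lem}
For every monomial $y^u\theta^j$ of $N_f$, the exponent $u$ is admissible. The part of $N_f$ of degree $\Delta$ in $y$ is $\Pi_0$ times the coefficient of $X^\gamma$ in $f$.
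\end{lem}

\begin{proof}
By linearity we may take $f=e_\rho$ and use (\ref{mat}). Let $S$ be a subset of the variables $y_a$. Each $\zeta(x_{ab}+s)$ is a rational function of degree $0$ in $S$. So the degree of $N_f$ in $S$ is at most that of $\Pi$, which is the number of factors of $\Pi_0$ involving a variable of $S$. By Hall's marriage theorem, $u$ is admissible.

With respect to all the $y_a$, the leading form of each $\zeta(x_{ab}+s)$ is $1$, and that of $\Pi$ is $\Pi_0$. Finally the number of matrices with column sums $\rho$ is the coefficient of $X^\gamma$ in $e_\rho$.
\end{proof}

\subsection{Low powers of $\theta$}

The next lemma uses Mayer's expansion over connected graphs. Cumulant estimates of this kind were obtained for Jack polynomials by Do\l\k{e}ga and F\'eray~\cite{DF}.

\begin{lem}
The function $R_{m_\kappa}$ is zero unless $\kappa\ge\gamma^+$. In that case it is divisible by $\theta^{d(\kappa,\gamma^+)}$ in $\mathbf Q(x)[\theta]$.
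\end{lem}

\begin{proof}
Take $k$ variables $z_1,\ldots,z_k$. For $S\subset\{1,\ldots,r\}$ put
\[\Sigma_S(z)=\sum_M z^{\mathrm{col}(M)}\prod_{a<b\text{ in }S}\Phi_{ab}(M).\]
The sum is over the $0$--$1$ matrices with $k$ columns, rows indexed by $S$, and row sums $\gamma_S=(\gamma_a)_{a\in S}$. The vector $\mathrm{col}(M)$ lists the column sums.

Up to a factor independent of $z$, $\Sigma_S$ is the coefficient of $T^{\gamma_S}$ in $\prod_j\bigl(\sum_m z_j^mD_m\bigr)$, for the operators in the variables $x_a$, $a\in S$. Since these operators commute, $\Sigma_S$ is symmetric in $z$. For the full set of rows, the Cauchy formula $\prod_{i,j}(1+X_iz_j)=\sum_\kappa m_\kappa(X)e_\kappa(z)$ gives
\begin{equation}\label{cauchy}
\Sigma_{\{1,\ldots,r\}}(z)=\sum_{|\kappa|=k}R_{m_\kappa}\,e_\kappa(z).
\end{equation}

Write $\Phi_{ab}=1+(\Phi_{ab}-1)$, and expand the product as a sum over the graphs on $S$. Since $\Phi_{ab}$ depends only on rows $a$ and $b$, we get
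\[\Sigma_S=\sum_\pi\ \prod_{U\in\pi}\Sigma^c_U .\]
Here $\pi$ runs over the set partitions of $S$, and $\Sigma^c_U$ is the contribution of the connected graphs on $U$.

By induction on $|U|$, this relation shows that $\Sigma^c_U$ is symmetric in $z$. It is divisible by $\theta^{|U|-1}$, because $\theta$ divides each $\Phi_{ab}-1$. The exponents of its monomials are column sums of matrices with row sums $\gamma_U$. Once sorted, they are thus dominated by $(\gamma_U^+)'$. Hence $\Sigma^c_U$ is $\theta^{|U|-1}$ times a combination of the $e_\kappa(z)$ with $\kappa\ge\gamma_U^+$, with coefficients in $\mathbf Q(x)[\theta]$.

For such a $\kappa$ we have $d(\kappa,\gamma_U^+)\le|U|-1$ by (\ref{hlp}). Transfers can be performed in each block $U$ separately. So the term of $\pi$ in (\ref{cauchy}) is $\theta^{r-|\pi|}$ times a combination of the $e_\kappa(z)$ with $d(\kappa,\gamma^+)\le r-|\pi|$. Since the $e_\kappa(z)$ of degree $k$ are linearly independent, the lemma follows.
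\end{proof}

We have $N=c_\nu\,\Pi\sum_{\kappa\le\nu}u_{\nu\kappa}R_{m_\kappa}$. If $\nu\not\ge\gamma^+$, this is zero by Lemma 7.

Suppose from now on that $\nu\ge\gamma^+$. By Lemma 1(a), Lemma 7 and the triangle inequality, the sum over $\kappa$ vanishes at $\theta=0$ to order at least $d(\nu,\gamma^+)$. This is the exact order of $u_{\nu\gamma^+}$. Therefore $N$ is divisible by $\theta^v$, where $v$ is the valuation of $K_{\nu\gamma^+}$. This divisibility is not affected by the change of variables from $x$ to $y$.

By Lemma 6, the part of $N$ of degree $\Delta$ in $y$ is $\Pi_0K_{\nu\gamma^+}(\theta)$. In particular $N\ne0$.

Now let $y^u\theta^j$ be a monomial of $N$ with $j<k$. Then $v\le j<k$, so by (K) the coefficient of $\theta^j$ in $K_{\nu\gamma^+}$ is positive. Since $u$ is admissible, $y^u$ divides a monomial $y^{u'}$ of $\Pi_0$. The coefficient of $y^{u'}\theta^j$ in $N$ is then positive, as required.

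\subsection{High powers of $\theta$}

In this subsection ``degree'' means total degree in $(y,\theta)$. The term $\Pi\prod_{a<b}\Phi_{ab}(M)$ of $N_{e_\rho}$ has degree $\Delta$, and its leading form is
\[W_M=\prod_{a<b}x_{ab}^{\,2\gamma_{ab}-2n_{ab}(M)}\,(x_{ab}+\theta)^{n_{ab}(M)}\,(x_{ab}-\theta)^{n_{ab}(M)}.\]
This is a product of $\Delta$ linear forms in $(y,\theta)$ with nonnegative coefficients. They correspond to the factors of $\Pi_0$, and involve the same variables $y$. They all involve $\theta$, with one exception. For each $a$ there are $n_a(M)$ factors $x_{a,a+1}-\theta=y_a$, which we call \emph{special}.

By Lemma 1(b) we have $N=\sum_\rho w_\rho N_{e_\rho}$, and only $\rho=\nu'$ contributes in degree $\Delta+k$. The part of $N$ of this degree is therefore
\begin{equation}\label{top}
c\,\theta^k\sum_{\mathrm{col}(M)=\nu'}W_M ,
\end{equation}
where $c>0$ is the leading coefficient of $c_\nu$.

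\begin{lem}
{\rm (a)} If $u$ is admissible and $u_a\ge n_a(M)$ for all $a$, then $y^u\theta^{\Delta-|u|}$ occurs in $W_M$.

{\rm (b)} If $y^u\theta^j$ occurs in $N_{e_\rho}$, there is a matrix $M$ with column sums $\rho$ such that
\[\sum_a\bigl(n_a(M)-u_a\bigr)_+\le\Delta-|u|-j.\]
\end{lem}

\begin{proof}
(a) Select factors and variables with product $y^u$. Suppose that a special factor $y_a$ is not selected. Since $u_a\ge n_a(M)$, the variable $y_a$ has been taken from some factor which is not special, and we use the special factor instead. In this way we may assume that all special factors are selected. We then take $\theta$ from each remaining factor.

(b) Expand each term $\Pi\prod\Phi_{ab}(M)$ as a Laurent series in $1/\theta$, with coefficients in $\mathbf Q[y]$. This is possible because each denominator $x_{ab}+s$ involves $\theta$. The monomials in the expansion of $1/(x_{ab}+s)$ have degree at most $-1$.

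The monomial $y^u\theta^j$ occurs in the series of some $M$. For each $a$, the numerator of this term contains $n_a(M)$ factors
\[x_{a,a+1}+s+1-\theta=y_a+s+1 .\]
Their contribution to our monomial has degree at most $\min(n_a(M),u_a)$. All other factors together contribute a degree at most $\Delta-\sum_an_a(M)$. Adding these bounds gives the inequality.
\end{proof}

Let $y^u\theta^j$ be a monomial of $N$ with $j\ge k$. There are $\rho\ge\nu'$ and $j'$ such that $y^u\theta^{j'}$ occurs in $N_{e_\rho}$ and
\[j-j'\le\deg w_\rho\le k-d(\rho,\nu').\]
Apply Lemma 8(b), and then Lemma 5. We obtain a matrix $M'$ with column sums $\nu'$ such that
\begin{equation}\label{key}
\sum_a\bigl(n_a(M')-u_a\bigr)_+\le\Delta-|u|-j'+d(\rho,\nu')\le\Delta+k-j-|u|.
\end{equation}

Put $u''_a=\max(u_a,n_a(M'))$. This exponent is admissible. Indeed $u$ is admissible, and $\Pi_0$ has $2\gamma_{a,a+1}\ge n_a(M')$ factors equal to $y_a$. At most $u_a$ of them are used in a selection giving $y^u$, and we can add the missing ones.

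By (\ref{key}) we have $|u''|\le\Delta+k-j\le\Delta$. Selecting further factors, we find an admissible $u'\ge u''$ with $|u'|=\Delta+k-j$. By Lemma 8(a), the monomial $y^{u'}\theta^{j-k}$ occurs in $W_{M'}$. By (\ref{top}), the coefficient of $y^{u'}\theta^j$ in $N$ is positive.

Thus Lemma 4 applies to $N$. This proves part (ii) of Theorem 2. Part (i) is Lemma 3. \qed

\section{Application}

Theorem 1 settles the whole product $J_\mu J_\nu$ in $n$ variables, as soon as $\mu$ avoids finitely many hyperplanes.

\begin{cor}
Suppose that $\mu_i-\mu_{i+1}\ge G(k)+k$ for $1\le i<n$. Then $\langle J_\mu J_\nu,J_\lambda\rangle\in\mathbf N[\alpha]$ for every $\nu$ of weight $k$ and every $\lambda$ with at most $n$ parts.
\end{cor}

Indeed the scalar product is zero unless $\lambda\supset\mu$ and $|\lambda/\mu|=k$, and then $\lambda/\mu$ is $G(k)$-separated. For an arbitrary $\mu$ we have the following estimate.

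\begin{cor}
For every $k$ there is a constant $C_k$ with the following property. Let $\mu$ have $q\ge1$ distinct parts. Among the $\lambda\supset\mu$ with $|\lambda/\mu|=k$, the proportion for which Stanley's conjecture fails for some $\nu$ is at most $C_k/q$.
\end{cor}

\begin{proof}
We may assume $q\ge2k$. There are $q+1$ boxes which can be added to $\mu$, and they lie in distinct columns. So there are at least $\binom{q+1}{k}$ partitions $\lambda$.

A diagram $\lambda/\mu$ is determined, up to a number of choices bounded in terms of $k$, by the addable boxes it contains. Hence $O(q^{k-1})$ diagrams contain fewer than $k$ of them. The other diagrams consist of $k$ addable boxes. Only $O(q^{k-1})$ of these have two boxes less than $G(k)$ columns apart. All the remaining diagrams are $G(k)$-separated.
\end{proof}

The number of distinct parts of a uniformly random partition tends to infinity in probability with its weight. So for each $\nu$ the conjecture holds for almost all pairs $(\lambda,\mu)$.

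We now return to shifted Jack polynomials. They are given by the formula~\cite{OO}
\begin{equation}\label{ok}
P^*_\nu(z)=\sum_T\psi_T(\theta)\prod_{(i,j)\in\nu}\bigl(z_{T(i,j)}-(j-1)+\theta(i-1)\bigr).
\end{equation}
The sum is over the reverse tableaux of shape $\nu$, and the $\psi_T$ are the weights in the formula $P_\nu=\sum_T\psi_TX^T$. The weight $\psi_T$ depends only on the relative order of the entries of $T$. It is a rational function, positive for $\theta>0$, with a finite positive limit at $\theta=\infty$. By a theorem of Knop~\cite{Kn}, $\tilde J^*_\nu=c_\nu P^*_\nu$ is a polynomial in $z$ and $\theta$.

A conjecture of Alexandersson and F\'eray~\cite{AF} implies that $\tilde J^*_\nu(\mu)$ has nonnegative coefficients in $\theta$ for every partition $\mu$. They proved it when $\nu$ is a row, which is one of the shapes considered in~\cite{LL}. This positivity differs from the one proved for Jack characters in~\cite{BD}, which concerns the parameter $\alpha-1$.

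\begin{theo}
For every $k\ge1$ there is an integer $G'(k)$ with the following property. Suppose that each difference $\mu_i-\mu_{i+1}$, $i\ge1$, is either $0$ or at least $G'(k)$. Then for every $\nu$ of weight $k$, the polynomial $\tilde J^*_\nu(\mu)$ has nonnegative coefficients in $\theta$.
\end{theo}

\begin{proof}
Let $F_r(z_1,\ldots,z_r)$ be the part of $\tilde J^*_\nu$ coming from the tableaux whose set of entries is exactly $\{1,\ldots,r\}$. Here $r\le k$. By inclusion and exclusion, $F_r$ is a polynomial in $z$ and $\theta$. We have
\[\tilde J^*_\nu(\mu)=\sum_r\ \sum_{i_1<\cdots<i_r\le l(\mu)}F_r(\mu_{i_1},\ldots,\mu_{i_r}).\]
Substitute $z_a=y_a+\cdots+y_r$, and set to zero any subset of $y_1,\ldots,y_{r-1}$. This gives finitely many polynomials $F(y,\theta)$. It is enough to check the hypothesis of Lemma 4 for each of them. Let $y^u\theta^j$ be a monomial of $F$.

Suppose $j<k$, and expand each $c_\nu\psi_T$ at $\theta=0$. Our monomial comes from a tableau $T$, of content $\gamma$ say, and $j$ is at least the valuation of $c_\nu\psi_T$. Since the weights are positive for $\theta>0$, this valuation is at least that of $K_{\nu\gamma^+}$. By (K), the coefficient of $\theta^j$ in $K_{\nu\gamma^+}$ is positive. The part of $F$ of degree $k$ in $y$ is $\sum_\gamma K_{\nu\gamma^+}(\theta)z^\gamma$, which has nonnegative coefficients. As $y^u$ divides a monomial of $z^\gamma$, the hypothesis holds.

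Suppose $j\ge k$, and expand each $c_\nu\psi_T=\theta^k(c_T+O(1/\theta))$ at infinity, with $c_T>0$. The part of $F$ of total degree $2k$ has nonnegative coefficients. Our monomial comes from some $T$, by a choice of one term in each factor of (\ref{ok}), and the term in $\theta$ is chosen at least $j-k$ times. Keep $j-k$ of these choices, and all choices of a variable $y_a$. In every other factor choose $y_r$. This yields a monomial $y^{u'}\theta^j$ of total degree $2k$, with $u'\ge u$ and a positive coefficient.
\end{proof}

We close with an example of Theorem 2. Take $\nu=(2,1)$ and $\gamma=(1,1,1)$. Let $E_1,E_2,E_3$ be the elementary symmetric functions of the three quantities $x_{ab}^2-1$, $a<b$. From $\tilde J_{21}=\theta^2\bigl((1+2\theta)e_2e_1-3e_3\bigr)$ and (\ref{mat}) one finds
\[N_{\nu\gamma}=\theta^3\Bigl(6E_3+2(1-\theta)(1+2\theta)E_2+\theta(1-\theta)^2(1+2\theta)(E_1-3)\Bigr).\]
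At $y_1=y_2=1$, which corresponds to $\mu=(2,1)$ and $\lambda=(3,2,1)$, this equals
\[6\,\theta^4(2+\theta)(1+2\theta)(2+11\theta+2\theta^2).\]
We recover the quadratic factor of the triple studied in~\cite{Mi}.

We do not know whether the shift $y_a\mapsto y_a+\gamma_{a+1}$ is always sufficient in Theorem 2. If it is, Stanley's conjecture holds for every horizontal strip.

\end{document}
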